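# Covering a path by simple random walk: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procaccia and Zhang proved that, among nearest-neighbour paths from the origin to an $\ell^1$-sphere in $\mathbb Z^d$, the staircase along the diagonal is the most likely to be covered by simple random walk. They deduced an exponential bound on the covering probability for $d\ge4$. We prove both statements, at full strength, in about a page. A second short argument replaces their Fourier-analytic appendix and improves the asymptotic constant in their high-dimensional bound from $3/2$ to the optimal $1/2$.

## 1. Introduction

Let $(X_n)_{n\ge0}$ be simple random walk on $\mathbb Z^d$, $d\ge2$, started at $0$. For a finite set $A\subset\mathbb Z^d$ and $L\in\{0,1,\dots,\infty\}$, put
$$c_L(A)=\mathbb P\big(A\subseteq\{X_n:n\le L\}\big).$$
An *$N$-path* is the vertex set of a nearest-neighbour path from $0$ to a point of $\ell^1$-norm $N$. For an integer $k=qd+r$ with $0\le r<d$, let
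$$\gamma_k=q(1,\dots,1)+e_1+\dots+e_r .$$
The *staircase* is the $N$-path $\Gamma_N=\{\gamma_0,\dots,\gamma_N\}$. Let $P_d$ be the probability that the walk ever returns to the diagonal $D=\{(q,\dots,q):q\in\mathbb Z\}$.

**Theorem 1** (Procaccia–Zhang [PZ1, Theorems 1.4 and 1.5]). *Let $A$ be an $N$-path.*

(a) *For every $d\ge2$ and every $L\le\infty$, we have $c_L(A)\le c_L(\Gamma_N)$.*

(b) *For $d\ge4$, we have $0<P_d<1$ and $c_\infty(A)\le P_d^{\lfloor N/d\rfloor}$.*

Part (b) is the main theorem of [PZ1], and (a) is the extremal result behind it.

### Previous work

The only proof of Theorem 1 that I know is the original one. It establishes a counting inequality for signed set systems by a double induction (§2 of [PZ1]). It converts this into a reflection inequality through equivalence classes of paths (§3). It then moves a path to the staircase in two separate stages of reflections (§4). Numbering and comparisons here refer to the arXiv text of April 2017. The abstract of the journal version also names the combinatorial inequality as the main tool.

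Using a long Fourier-analytic appendix, Procaccia and Zhang also prove $c_\infty(A)\le(C/d)^N$ for $d\ge4$. They remark that any $C>3/2$ works for large $d$ [PZ1, Theorem 1.6 and Remark 1.7]. For $d=3$ they use (a) to obtain the bound $\exp(-c_\varepsilon N/\log^{1+\varepsilon}N)$ [PZ2].

Asselah and Schapira [AS] prove $c_\infty(A)\le C_d\,e^{-\operatorname{cap}(A)}$ for every finite set $A$ when $d\ge3$. Together with a capacity estimate, this gives another route to exponential decay for $d\ge4$. It does not identify the extremal path.

### What is new

Section 2 proves Theorem 1 using two observations.

1. **The counting inequality needs only monotonicity.** Covering a set on the origin's side of a mirror is an increasing function of the signs of the walk's excursions. The double induction is then replaced by the inequality $(f_+-f_-)(g_+-g_-)\ge0$.
2. **The infinite staircase is the set of lattice points in an intersection of $d$ half-spaces.** Folding into these half-spaces preserves coordinate sums and moves points closer to a fixed interior point. One descent therefore replaces both stages of reflections. It applies to arbitrary finite sets, so no path structure has to be tracked.

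Section 3, which is not needed for Theorem 1, sharpens the high-dimensional bound.

**Theorem 2.** *There is an absolute constant $C_0$ such that, for all $d\ge4$ and $N\ge1$,*
$$\Big(\frac1{2d}\Big)^N\le\max_{A\text{ an $N$-path}}c_\infty(A)\le\Big(\frac1{2d}+\frac{C_0}{d^2}\Big)^N .$$

This contains [PZ1, Theorem 1.6]. It shows that every $C>1/2$ works there for large $d$, and that no $C<1/2$ does.

### Borrowed ideas

Reflecting excursions, iterating reflections, and counting returns to the diagonal are ideas from [PZ1], but no result of that paper is used. Inequality (1) below is a standard consequence of the Harris–Kleitman inequality [Ha, Kl]. We prove it directly. Descent towards an interior point is a classical device for reflection groups; see [Hu] for background.

The only result quoted in Section 2 is transience in dimension at least three. It serves only to show $P_d<1$, and Section 3 reproves that fact.

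## 2. Proof of Theorem 1

Fix indices $i\ne j$ and an integer $b\ge0$, and let $H=\{x:x_i-x_j\le b\}$. Let $\sigma$ be the Euclidean reflection in the *mirror* $\{x_i-x_j=b\}$. It replaces $(x_i,x_j)$ by $(x_j+b,x_i-b)$. Thus it is an automorphism of the lattice, and it preserves the *level*
$$s(x)=x_1+\dots+x_d .$$
The *fold* $F$ into $H$ is the identity on $H$ and equals $\sigma$ off $H$.

**Lemma 3.** *For every finite set $A$ and every $L\le\infty$, we have $c_L(A)\le c_L(F(A))$.*

*Proof.* Since $c_\infty=\lim_L c_L$, we may assume $L<\infty$. Condition on the folded path $Y=(F(X_0),\dots,F(X_L))$. After its first visit to the mirror, if there is one, $Y$ makes $m\ge0$ excursions off the mirror. The last may be unfinished.

The walk starts in $H$ and cannot change sides without stepping on the mirror. So the paths that fold to $Y$ are exactly the $2^m$ paths obtained from $Y$ by reflecting some of these excursions, and they are equally likely. For $\varepsilon\in\{-1,1\}^m$, let $R(\varepsilon)$ be the range of the path whose $k$th excursion is kept if $\varepsilon_k=1$ and reflected if $\varepsilon_k=-1$. Put
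$$f(\varepsilon)=\mathbf 1\{A\cap H\subseteq R(\varepsilon)\},\qquad g(\varepsilon)=\mathbf 1\{\sigma(A\setminus H)\subseteq R(\varepsilon)\}.$$
Both target sets lie in $H$, and reflected excursions lie outside $H$. Hence $f$ and $g$ are nondecreasing in each coordinate.

The range $R(\varepsilon)$ contains $F(A)$ exactly when $f(\varepsilon)g(\varepsilon)=1$. If it contains $A$, then $f(\varepsilon)g(-\varepsilon)=1$. Indeed, each $x\in A\setminus H$ then lies on a reflected excursion, and under $-\varepsilon$ that excursion visits $\sigma x$. It therefore suffices to show
$$\sum_\varepsilon f(\varepsilon)g(-\varepsilon)\le\sum_\varepsilon f(\varepsilon)g(\varepsilon).\tag{1}$$

Remove the minus signs in $g(-\varepsilon_1,\dots,-\varepsilon_m)$ one at a time. At the $k$th removal, pair the terms that differ only in $\varepsilon_k$. Within a pair, let $f_\pm$ and $g_\pm$ be the values of the two factors when their $k$th argument is $\pm1$. The pair's contribution changes from $f_+g_-+f_-g_+$ to $f_+g_++f_-g_-$. The change is
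$$(f_+-f_-)(g_+-g_-)\ge0 ,$$
which proves (1). ∎

**Proof of (a).** The lattice points satisfying
$$x_1\ge x_2\ge\dots\ge x_d\ge x_1-1\tag{2}$$
are exactly the points $\gamma_k$, $k\in\mathbb Z$, and $s(\gamma_k)=k$. Each of the $d$ inequalities in (2) defines a half-space to which Lemma 3 applies. The point $z=-\frac1d(1,2,\dots,d)$ satisfies all of them strictly.

Start with any finite set $A$. As long as one of its points violates an inequality in (2), fold the set into that half-space. This preserves its set of levels and does not decrease $c_L$. Every point that moves gets strictly closer to $z$ in Euclidean distance, so the nonnegative integer $d^2\sum_{x\in A}|x-z|^2$ strictly decreases. The process therefore stops at a set whose points all satisfy (2). Hence
$$c_L(A)\le c_L\big(\{\gamma_{s(x)}:x\in A\}\big).\tag{3}$$

Now let $A$ be an $N$-path. Changing the signs of coordinates does not affect $c_L$, so we may assume that its endpoint has nonnegative coordinates, and thus has level $N$. Each step changes the level by $\pm1$, so $A$ meets all the levels $0,\dots,N$. The set on the right of (3) then contains $\Gamma_N$, which proves (a). ∎

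**Proof of (b).** The staircase $\Gamma_N$ contains $\lfloor N/d\rfloor$ nonzero points of $D$. To cover it, the walk must return to $D$ at least that many times. By the strong Markov property and translation invariance along $D$, this has probability $P_d^{\lfloor N/d\rfloor}$. Now apply (a).

Finally, $P_d\ge\mathbb P(X_2=0)>0$. Also $P_d<1$, because returns to $D$ are returns to the origin of $(X_n^1-X_n^d,\dots,X_n^{d-1}-X_n^d)$. This is an irreducible symmetric finite-range walk on $\mathbb Z^{d-1}$, and such a walk is transient when $d-1\ge3$ [LL, §4.1]. ∎

## 3. The optimal constant in high dimension

We need one estimate. Its proof uses the largest multinomial probability, as in the textbook proof of Pólya's theorem [DS].

**Lemma 4.** *There is an absolute constant $K$ with the following property. If $d\ge4$ and $T\subseteq\mathbb Z^d$ has at most one point on each level, then*
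$$\sum_{n\ge3}\mathbb P(X_n\in T)\le K/d^2 .$$

*Proof.* Let
$$M_r=\max_{k_1+\dots+k_d=r}\frac{r!}{k_1!\cdots k_d!}\,d^{-r}.$$
This is the largest atom of a sum of $r$ independent uniform elements of $\{e_1,\dots,e_d\}$. Adding an independent summand cannot increase the largest atom, so $M_r$ is nonincreasing in $r$.

Each step of the walk is a fair sign times an independent uniform basis vector. Condition on the first $n$ signs. They determine $s(X_n)$, so at most one point of $T$ remains possible for $X_n$. Choose $\lceil n/2\rceil$ steps with the same sign, and condition also on all the other steps. The event $X_n\in T$ now prescribes the sum of the chosen steps. Hence $\mathbb P(X_n\in T)\le M_{\lceil n/2\rceil}$, and the sum in the lemma is at most $2\sum_{r\ge2}M_r$.

Clearly $M_r\le r!/d^r$. For $r=kd$ the maximum is attained at $k_1=\dots=k_d=k$. Stirling's bounds $\sqrt{2\pi n}\,(n/e)^n\le n!\le e\sqrt n\,(n/e)^n$ then give
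$$M_{kd}\le e\sqrt{kd}\,(2\pi k)^{-d/2}\le e\sqrt d\,(2\pi)^{-d/2}k^{-3/2},$$
where the last step uses $d\ge4$. By monotonicity,
$$\sum_{r\ge2}M_r\le M_2+dM_3+d\sum_{k\ge1}M_{kd}\le\frac8{d^2}+3e\,d^{3/2}(2\pi)^{-d/2}=O(d^{-2}).\qquad∎$$

**Proof of Theorem 2.** The first $N$ steps follow $\Gamma_N$ with probability $(2d)^{-N}$, which gives the lower bound. By Theorem 1(a), it remains to bound $c_\infty(\Gamma_N)$ from above.

Let $\tau_0=0$, and let $\tau_1,\tau_2,\dots$ be the successive times at which the walk discovers a new point of $\Gamma_N$. Covering means $\tau_N<\infty$. Call discovery $j$ *quick* if $\tau_j=\tau_{j-1}+1<\infty$, and *slow* if $\tau_{j-1}+2\le\tau_j<\infty$. Condition on the walk up to a finite time $\tau_{j-1}$, and let $\gamma_k$ be its position then.

* **A slow discovery has conditional probability at most $\eta=(K+1)/d^2$.** In exactly two steps, the only new points of $\Gamma_N$ the walk can reach are $\gamma_{k\pm2}$, each with probability at most $2/(2d)^2$. Lemma 4, applied to $\Gamma_N-\gamma_k$, handles three or more steps.

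* **A quick discovery has conditional probability at most $2/(2d)$,** since it requires a step to $\gamma_{k-1}$ or $\gamma_{k+1}$. If $j=1$, or if discovery $j-1$ was quick, at most one of these two is an unvisited point of $\Gamma_N$. The bound is then $1/(2d)$.

The extra factor $2$ thus occurs at most once per slow discovery. A prescribed sequence of $t$ slow and $N-t$ quick discoveries therefore has probability at most $(2\eta)^t(2d)^{-(N-t)}$. Summing over all such sequences gives
$$c_\infty(\Gamma_N)\le\Big(\frac1{2d}+2\eta\Big)^N .$$
This is the upper bound, with $C_0=2(K+1)$. ∎

**Remark.** Lemma 4 applies to $T=D$. So for $d\ge4$ the expected number of returns to $D$ is finite, which proves $P_d<1$ without quoting transience. Moreover $X_1\notin D$ and $\mathbb P(X_2\in D)=1/(2d)$, so
$$\frac1{2d}\le P_d\le\frac1{2d}+\frac K{d^2}.$$
This recovers the limit $2dP_d\to1$ of [PZ1, Theorem A.2], with an error term.
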